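\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\lc{lc}
\DeclareMathOperator\Ad{Ad}
\newcommand\ad{\mathrm{ad}}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\bG{\mathbf G}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}

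\title[The purity conjecture of Nisnevich for singular divisors]{On the purity conjecture of Nisnevich: singular divisors and the optimal isotropy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a regular semilocal integral domain that contains a field or, more generally, is geometrically regular over a Dedekind domain. Let $\bG$ be a reductive group scheme over $R$. We prove that generically trivial $\bG$-torsors over $R_f$ are trivial for a class of divisors $\{f=0\}$ that includes strict normal crossing divisors and all arrangements of smooth divisors with smooth intersections. Along the horizontal components of the divisor, isotropy of $\bG$ is required only at the generic points.

We also prove that this isotropy condition is necessary: if it fails along a regular component, then there is a counterexample over the given local ring, provided that its dimension is at least four (at least three for an irreducible divisor).
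\end{abstract}

\maketitle

\section{Introduction and main results}
Let $R$ be a regular semilocal integral domain with fraction field $K$, let $\bG$ be a reductive group scheme over $R$, and let $f\in R$ be non-zero. We study the following assertion:
\begin{equation}\tag{N}\label{N}
\text{the map $H^1(R_f,\bG)\to H^1(K,\bG)$ has a trivial kernel.}
\end{equation}
For invertible $f$ this is the conjecture of Grothendieck and Serre. It is a theorem if $R$ contains a field~\cite{FP,Panin} and, by recent work of Liu~\cite{Liu}, if $R$ is geometrically regular over a Dedekind ring. Nisnevich~\cite[Conj.~1.3]{Nis} predicted~\eqref{N} when $(R,\fm)$ is local and $f\notin\fm^2$. For $\GL_n$ this is a question of Quillen~\cite{Quillen}, answered in equal characteristic in~\cite{BR,Pop}.

Fedorov~\cite[Thm.~1]{Fed} proved the conjecture of Nisnevich for totally isotropic $\bG$ when $R$ contains an infinite field. He also gave anisotropic counterexamples over certain local rings of relative projective lines. \v{C}esnavi\v{c}ius~\cite[Thm.~1.3]{Ces} allowed finite fields and required total isotropy only over $R/fR$; he also treated quasi-split groups when $\{f=0\}$ is the closed fiber over a discrete valuation ring. Liu~\cite[Thm.~1.12]{Liu} proved the conjecture for smooth divisors in smooth schemes over a semilocal Dedekind ring, with the same isotropy assumption over $R/fR$.

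These results all concern regular divisors. For singular divisors, the earlier work that we know of concerns vector bundles. Rao~\cite{Rao}, following a suggestion of Nori, conjectured~\eqref{N} for $\GL_n$ when $f$ is a product of members of a regular system of parameters. He proved this for local rings of varieties over infinite fields when there are at most two factors or $\dim R\le5$; see also~\cite{KL}. For complements of hyperplanes in an affine space, see Gabber~\cite{Gabber}. Some restriction on $f$ is needed, as is shown by $x^2+y^2+z^2$ over the real numbers~\cite[pp.~34--35]{Lam}.

In this article we prove~\eqref{N} for reductive group schemes and a large class of singular divisors, in both equal and mixed characteristic. We then show that our isotropy condition along horizontal components is necessary as well as sufficient.

\subsection{Notations and conventions}
We write $K(X)$ for the function field of an integral scheme or domain $X$. A torsor over $X$ is \emph{generically trivial} if it is trivial over $K(X)$.

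Throughout, $\cO$ is a field or a Dedekind domain. A ring is \emph{$\cO$-regular} if it is a Noetherian semilocal integral domain, flat over $\cO$ with geometrically regular fibers. Such a ring is regular, hence factorial. A regular semilocal domain containing a field is $\cO$-regular for its prime field $\cO$. An irreducible divisor is \emph{horizontal} if it dominates $\Spec\cO$, and \emph{vertical} otherwise. If $\cO$ is a field, there are no vertical divisors.

A parabolic subgroup scheme of $\bG$ is \emph{strictly proper} if its image in $\bG^\ad$ contains no simple factor of any geometric fiber. These subgroups are parameterized by a smooth projective scheme~\cite[Exp.~XXVI, Sect.~3]{SGA3}. We call $\bG$ \emph{totally isotropic} if it has a strictly proper parabolic subgroup Zariski locally on the base. This is the notion of~\cite{Ces,CF}; in~\cite{Fed} it is called strong local isotropy of $\bG^\ad$.

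\subsection{Nisnevich purity conjecture for admissible divisors}
\begin{definition}\label{def:adm}
A non-zero element $f$ of an $\cO$-regular ring $R$ is \emph{admissible} if, inductively, one of the following holds:

(a) $f$ has the same zero set as an element of $\cO$;

(b) $f$ has the same zero set as $rg$, where $r$ is a prime element such that $R/rR$ is $\cO$-regular, and both $g\in R$ and its image in $R/rR$ are admissible.
\end{definition}

\begin{examples}
(i) Suppose that for every non-empty set of irreducible components of $\{f=0\}$ the reduced intersection is geometrically regular over $\cO$. Then $f$ is admissible, because the hypothesis is preserved by deleting a component and by restricting the remaining components to it. For a ring containing a field, this covers the elements $f$ with $f\notin\fm^2$ for all maximal ideals $\fm$, strict normal crossing divisors, and all arrangements of regular divisors with regular intersections, such as localized hyperplane arrangements.

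(ii) Tangencies and vertical strata are allowed. In $\mathbb Z[x,y,z]_{(p,x,y,z)}$ the elements $y(y-x^2)$, $xyz(z-xy)$, $x(x-p)$, and $pxyz$ are admissible over~$\mathbb Z$.
\end{examples}

\begin{theorem}\label{th:main}
Let $R$ be an $\cO$-regular ring, let $f\in R$ be admissible, and let $\bG$ be a reductive $R$-group scheme. Assume that for every irreducible component $D$ of $\{f=0\}$, with its reduced structure, the following holds:

{\rm(i)} if $D$ is horizontal, then $\bG_{K(D)}$ is totally isotropic;

{\rm(ii)} if $D$ is vertical, then $\bG_D$ has a strictly proper parabolic subgroup.

\noindent Then every generically trivial $\bG$-torsor over $R_f$ is trivial.
\end{theorem}

The theorem contains \cite[Thm.~1]{Fed}, \cite[Thm.~1.3(1)]{Ces}, and \cite[Thm.~1.12]{Liu}. Those results assume isotropy at least over the local rings of $D$, while (i) is a condition over a field. The equivalence of the two conditions is predicted by a conjecture of Colliot-Th\'el\`ene and Panin (see~\cite[Sect.~1]{Liu}), which we do not use.

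The converse holds over all regular rings, including the ramified ones.

\begin{theorem}\label{th:converse}
Let $R$ be a regular semilocal integral domain, let $f\in R$ be non-zero, and let $\bG$ be a reductive $R$-group scheme. Let $D$ be an irreducible component of $\{f=0\}$ such that $\bG_{K(D)}$ is not totally isotropic. Assume that $D$ has a regular point of codimension three in $\Spec R$ that lies on no other component. Then there is a non-trivial generically trivial $\bG$-torsor over $R_f$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $R$ be a local $\cO$-regular ring, for example a regular local ring containing a field. Let $f$ be admissible without vertical components. Assume that $\dim R\ge4$, or that $\dim R=3$ and $\{f=0\}$ is irreducible. Then~\eqref{N} holds if and only if $\bG$ is totally isotropic at the generic point of every component of $\{f=0\}$.
\end{corollary}
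\begin{proof}
The components $D$ are regular. If $\dim R\ge4$, then removing the other components from $D$ leaves a scheme of dimension at least two, which contains a point as in Theorem~\ref{th:converse}. In the other case take the closed point.
\end{proof}

\begin{remark}
The bounds on the dimension cannot be lowered. By (Pur) below, a generically trivial torsor over a dense open subscheme of a regular surface extends to the surface. So~\eqref{N} always holds for $\cO$-regular $R$ with $\dim R\le2$. Likewise, if $R$ is local of dimension three and $f=r_1r_2$ is admissible with $r_i$ horizontal primes, then the torsor extends to $R_{r_2}$, so isotropy along $r_2$ alone suffices.
\end{remark}

We do not prove the conjecture of Nisnevich in full. The cases in which $R$ or a horizontal component of the divisor is not geometrically regular over $\cO$, which include the ramified Grothendieck--Serre conjecture, are not covered by Theorem~\ref{th:main}. Nor do we show that condition~(ii) is necessary.

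\subsection{The method}
We remove the components of the divisor one at a time, as in the deletion--restriction induction for hyperplane arrangements. To extend a torsor across a component, we trivialize it on a punctured tubular neighborhood. This is a similar problem over a ring of smaller dimension, with one more power series variable. We therefore prove a statement with any number of such variables (Proposition~\ref{pr:loops}). These variables also let us move points, which turns generic isotropy into Zariski local isotropy (Proposition~\ref{pr:isotropy}).

Several ingredients come from earlier work. Rescaling a variable by a high power of a function goes back to Quillen~\cite{Quillen} and is central in~\cite{Liu}. Proposition~\ref{pr:curve} is a relative form of the standard passage to the affine line~\cite{Fed,Ces,CF}. In Proposition~\ref{pr:vertical} we follow the strategy of \v{C}esnavi\v{c}ius and Fedorov~\cite{CF}, who use a family of torsors over $\P^1$ defined away from codimension two. The proof of Theorem~\ref{th:converse} combines, as in~\cite{Fed}, a modification along a divisor on which $\bG$ splits with the rigidity of anisotropic groups.

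\subsection{Results used}
Besides \'etale descent and lifting along Henselian pairs~\cite{Elkik}, we use the following. All group schemes are reductive.

\textbf{(GS)} A generically trivial torsor over an $\cO$-regular ring is trivial (\cite{FP,Panin}, \cite[Thm.~1.2]{Liu}).

\textbf{(P1)} If $\bG$ is totally isotropic over a ring $B$, then a $\bG$-torsor over $\P^1_B$ that is trivial along $\infty$ is trivial over $\A^1_B$ \cite[Thm.~4.2]{CF}. Changing coordinates, we see that triviality along any one of the sections $0,1,\infty$ implies triviality over $\A^1_B$.

\textbf{(Pur)} On a regular Noetherian scheme, a torsor defined away from a closed subset of codimension at least two extends away from a closed subset of codimension at least three. This is \cite[Thm.~6.13]{CTS}, applied to the local rings at the missing points of codimension two.

\textbf{(Pat)} Let $B\to B'$ be a homomorphism of Noetherian rings, and let $r\in B$ be a non-zero-divisor in both rings with $B/rB\simeq B'/rB'$. If $\bG$ is defined over $B$, then a $\bG$-torsor over $B_r$ that is trivial over $B'_r$ extends to $B$ \cite[Lm.~2.2.11]{BC}.

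\textbf{(Fib)} Let $X$ be affine and smooth of pure relative dimension $d>0$ over $\cO$, let $\bx\subset X$ be finite, and let $Z\subset Y\subset X$ be closed and contain no component of a fiber over $\cO$. Assume that $\cO$ is a field or that $Z$ has codimension at least two. Then there are an affine open $X'\supset\bx$ and a smooth $\cO$-morphism from $X'$ to an affine open $S\subset\A^{d-1}_\cO$ such that $Y\cap X'$ is quasi-finite and $Z\cap X'$ is finite over $S$ \cite[Prop.~2.3]{CF}.

\textbf{(Eq)} Let $B$ be a regular semilocal ring and $I\subset B$ an ideal. An isomorphism modulo $I$ between two group schemes with geometric fibers of the same type extends to an isomorphism over a finite \'etale cover of $\Spec B$ equipped with a section over $B/I$ \cite[Prop.~6.2.5]{Problems}.

\textbf{(Emb)} A finite subscheme of a smooth affine curve over a field $k$ embeds into $\A^1_k-\{1\}$, with a given rational point going to $0$, provided that $k$ is infinite or that $\A^1_k-\{1\}$ has at least as many closed points of each degree \cite[Sect.~3]{Ces}.

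\section{Henselian power series}\label{sect:series}
From now until Section~\ref{sect:end}, $\cO$ is semilocal and $A$ is \emph{essentially smooth}, that is, $A$ is the semilocal ring of a finite set $\bx$ of points of a connected smooth affine $\cO$-scheme $X$. It has finitely many vertical primes of height one. An element of $A$ is \emph{horizontal} if it is non-zero and lies in none of them.

Let
\[
R=A\{t_1,\dots,t_n\}
\]
be the Henselization of $A[t_1,\dots,t_n]$ along the ideal $(t)=(t_1,\dots,t_n)$; we allow $n=0$. This is an $\cO$-regular subring of $A[\![t_1,\dots,t_n]\!]$. Put $\tau=t_1\cdots t_n$, and write $\bar h\in A$ for the reduction of $h\in R$ modulo $(t)$.

\subsection{Leading coefficients and substitutions}
The \emph{leading coefficient} $\lc(v)\in A^m$ of a non-zero $v\in R^m$ is obtained as follows: divide $v$ by the largest possible power of $t_n$, reduce modulo $t_n$, and repeat with $t_{n-1},\dots,t_1$. It is multiplicative for $m=1$, and $\lc(v)=\bar v$ if $\bar v\ne0$.

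\begin{definition}
Let $g\in A$ be non-zero. A \emph{$g$-substitution} is an $A$-algebra endomorphism $\sigma$ of $R$ given by
\[
\sigma(t_i)=b_i\,t_i\prod_{j<i}t_j^{\beta_{ij}},
\]
where $\beta_{ij}\ge0$ and each $b_i\in A$ divides a power of $g$.
\end{definition}

Such a $\sigma$ is injective, is the identity modulo $(t)$, and extends to $R[1/g\tau]$. A composition of $g$-substitutions is a $g$-substitution. Following $\sigma$ by a suitable rescaling of the $t_i$, we can make all the $b_i$ powers of $g$. The words ``after a substitution'' mean that the group scheme, the torsor, and all other data are replaced by their pullbacks. This preserves generic triviality.

\begin{lemma}\label{lm:normal}
Given finitely many non-zero vectors $v$ over $R$ and an integer $N\ge 0$, there is a $g$-substitution $\sigma$ such that each $\sigma(v)$ is a monomial in $g,t_1,\dots,t_n$ times a vector congruent to $\lc(v)$ modulo $g^N(t)$.
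\end{lemma}
\begin{proof}
By the definition of $\lc(v)$, there are exponents $a_i$ and vectors $u_i$ over $R$ such that
\[
v=t_1^{a_1}\cdots t_n^{a_n}\Bigl(\lc(v)+\sum_{i=1}^n\frac{t_iu_i}{t_1^{a_1}\cdots t_{i-1}^{a_{i-1}}}\Bigr).
\]
Increase $N$ so that it exceeds all these exponents, and define recursively $\sigma(t_i)=g^Nt_i\,\sigma(t_1\cdots t_{i-1})^N$.
\end{proof}

\begin{lemma}\label{lm:height}
Let $J\subset R$ be an ideal of height at least two. The leading coefficients of its non-zero elements, together with $0$, form an ideal $\lc(J)\subset A$ of height at least two. (The unit ideal has infinite height.)
\end{lemma}
\begin{proof}
Induct on $n$, the case $n=0$ being trivial. Let $J'\subset R/t_nR$ be the image of the saturation $(J:t_n^\infty)$. Then $\lc(J')=\lc(J)$. The minimal primes of the saturation have height at least two and do not contain $t_n$. Hence $J'$ has height at least two.
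\end{proof}

\begin{lemma}\label{lm:basis}
Let $A_0$ be the semilocalization of $A$ at a non-empty finite set of primes of height one. Let $\Lambda$ be the localization of $R$ at all $h\ne0$ with $\lc(h)\in A_0^\times$. Every submodule $L\subset\Lambda^m$ of rank $m$ has a basis $v_1,\dots,v_m\in R^m$ with linearly independent leading coefficients.
\end{lemma}
\begin{proof}
If $n=0$, then $\Lambda=A_0$ is a principal ideal domain. Let $n>0$, and let $\Lambda'$ be the analogous localization of $R/t_nR$. Let $B$ be the localization of $R$ at the elements whose image in $R/t_nR$ is non-zero with leading coefficient in $A_0^\times$. Then $B[1/t_n]=\Lambda$, $B/t_nB=\Lambda'$, and $t_n$ lies in the Jacobson radical of $B$.

Put $M=L\cap B^m$. The torsion module $B^m/M$ has no $t_n$-torsion, so $M/t_nM$ is a submodule of $(\Lambda')^m$ of rank $m$. Choose a basis of it by induction, lift this basis to $M$, and clear the denominators. By Nakayama's Lemma the resulting $m$ vectors generate $M$. So they form a basis of $L$, and their leading coefficients are independent.
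\end{proof}

\subsection{Generic isotropy}
\begin{proposition}\label{pr:isotropy}
Let $n\ge1$, and let $\bG$ be a reductive $R$-group scheme whose reduction $\bG_A$ modulo $(t)$ is totally isotropic over $K(A)$. Then $\bG$ is totally isotropic over $R[1/t_1]$.
\end{proposition}
\begin{proof}
We may assume that $\bG$ is adjoint. By properness, a strictly proper parabolic subgroup over $K(A)$ extends over all points of codimension one of $\Spec A$. Hence it extends to $A_b$ for a horizontal $b\in A$.

Choose \'etale coordinates $x_1,\dots,x_d\in A$ over $\cO$; they exist because $A$ is semilocal. For a tuple $m=(m_1,\dots,m_d)$ of positive integers there is a unique $\cO$-homomorphism $\phi_m\colon A\to R$ that is congruent to the inclusion modulo $t_1$ and sends $x_i$ to $x_i+t_1^{m_i}$. The group schemes $\phi_m^*\bG_A$ and $\bG$ agree modulo $(t)$. Their scheme of isomorphisms is smooth and affine, so they are isomorphic. Thus $\bG$ is totally isotropic over $R[1/\phi_m(b)]$. It remains to find, for each prime $\fp\subset R$ with $t_1\notin\fp$, a tuple $m$ such that $\phi_m(b)\notin\fp$.

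Let $\sum_Ib_Iw^I\in A[\![w_1,\dots,w_d]\!]$ be the Taylor series of $b$, that is, its image under $x_i\mapsto x_i+w_i$. Then $\phi_m(b)=\sum_Ib_It_1^{m\cdot I}$ in the $t_1$-adic topology. Since $b$ is horizontal, it is a non-zero-divisor on every fiber of $\Spec A\to\Spec\cO$. These fibers are smooth, so the Taylor series of $b$ is non-zero at every point of $\Spec A$. Let $I_0$ be the lexicographically smallest index with $b_{I_0}\notin\fp$.

Choose a discrete valuation $\nu$ of $K(R/\fp)$ that is non-negative on $R/\fp$ and positive on $t_1$. Choose $m_1\gg\dots\gg m_d\gg0$ so that $m\cdot I>m\cdot I_0+\nu(b_{I_0})$ for all $I$ lexicographically larger than $I_0$. Then the term with index $I_0$ has smaller valuation than all the other terms. Hence $\phi_m(b)\notin\fp$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
We keep the notation of Section~\ref{sect:series}. In Sections~\ref{sect:curve}--\ref{sect:vertical} we treat torsors over $R[1/c\tau]$ with $c\in\cO$. The induction on the divisor is carried out in Section~\ref{sect:deletion}.

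\subsection{Fibrations into curves and descent to the affine line}\label{sect:curve}
A \emph{model} of $R$ is a connected affine scheme $\cX$ with an \'etale morphism $\cX\to X'\times\A^n$ that is an isomorphism over $X'\times0$, where $X'\subset X$ is an affine neighborhood of $\bx$. The scheme $\Spec R$ is the limit of its models, so finitely presented data over $R$ come from a model.

\begin{proposition}\label{pr:curve}
Let $\bG$ be a reductive group scheme over a model $\cX$. Let $h$ be a function on $\cX$ such that $\bar h\in A$ is horizontal and not invertible, and let $Z\subset\{h=0\}$ be closed. Assume that $\cO$ is a field or that $Z\cap\Spec A$ has codimension at least two in $\Spec A$. Then there are:

{\rm(i)} an affine open $V\subset\A^1_R$ and closed subschemes $Z'\subset Y'\subset V$ containing the section $0$, such that $Z'$ is $R$-finite and the closure of $Y'$ in $\P^1_R$ is disjoint from the section $1$;

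{\rm(ii)} an \'etale morphism $\psi\colon C\to V$ that is an isomorphism over $Y'$; we denote by $s\in C(R)$ the section over $0$;

{\rm(iii)} a morphism $\phi\colon C\to\cX$ over $\Spec\cO[t_1,\dots,t_n]$ such that $\phi\circ s$ is the canonical morphism, $\phi^{-1}(\{h=0\})\subset\psi^{-1}(Y')$, and $\phi^{-1}(Z)\subset\psi^{-1}(Z')$ as sets;

{\rm(iv)} an isomorphism $\phi^*\bG\simeq\bG_R\times_RC$ that is the identity along $s$.
\end{proposition}
\begin{proof}
\emph{Step 1. The curve.} The assumption on $\bar h$ forces $X$ to have positive relative dimension. Shrinking $X'$ around $\bx$ (and $\cX$ accordingly) and applying (Fib), we get a smooth relative curve $X'\to S$ such that $\{\bar h=0\}$ is $S$-quasi-finite and $Z\cap X'$ is $S$-finite. Put $C=\cX\times_{S\times\A^n}\Spec R$, let $\phi$ be the projection, and let $s$ be the diagonal section. Let $Y_C$ and $Z_C$ be the unions of $s$ with $\phi^{-1}(\{h=0\})$ and with $\phi^{-1}(Z)$ respectively, with reduced structures. Modulo $(t)$, the first is quasi-finite and the second is finite over $A$. Let $\by$ be the finite set of points of $Y_C$ lying over closed points of $\Spec R$.

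Replacing $C$ by an affine neighborhood of $\by$, we make $Y_C$ quasi-finite over $R$. By Zariski's Main Theorem and the lifting of idempotents along $(t)$, the scheme $Z_C$ is the disjoint union of an $R$-finite scheme and a scheme not meeting $\{t=0\}$. Shrinking $C$ again, we make $Z_C$ finite over $R$. Its closed points lie in $\by$. So it remains finite when $C$ is replaced by a finite \'etale cover of a neighborhood of $\by$, and $Y_C$, $Z_C$, $\by$ by their preimages.

\emph{Step 2. Two finite \'etale covers.} By (Eq), applied to the semilocal ring of $C$ at $\by$ and the ideal of $s$, we achieve~(iv) after such a cover, with $s$ replaced by a lift.

Next, choose a monic polynomial $F(T)$ of large degree $N$ over this semilocal ring with the following properties: it is separable at each point of $\by$; its restriction to $s$ has the form $TF_1(T)$; and at each point of $\by$ with finite residue field, $F_1$ (for points on $s$) or $F$ (for the other points) is irreducible. Pass to the cover $F=0$, lifting $s$ by $T=0$. Over a closed point of $\Spec R$ with finite residue field, $\by$ now consists of the point on $s$ and a bounded number of points of degree at least $N-1$.

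Let $Y_{(2)}$ be the first infinitesimal neighborhood of $Y_C$ in $C$. For large $N$, (Emb) gives an embedding $\iota$ of each closed fiber of $Y_{(2)}$ into $\A^1-\{1\}$ that takes the point on $s$ to $0$.

\emph{Step 3. The morphism to the affine line.} Realize $Y_{(2)}$ as an open subscheme of an $R$-finite scheme $\widetilde Y$. By the Chinese Remainder Theorem, there are functions $a,b$ on $\widetilde Y$ such that $(a,b)=(\iota,1)$ on the closed fibers of $Y_{(2)}$, and $(a,b)=(1,0)$ on the rest of the closed fibers of $\widetilde Y$. They define a finite morphism $(a:b)\colon\widetilde Y\to\P^1_R$. Composing with a translation by an element of the Jacobson radical, we may assume that it takes $s$ to $0$. Its image is disjoint from the section $1$, since this is so over the closed points. By Nakayama's Lemma it is a closed embedding over a neighborhood of $\iota(\by)$.

Extend its restriction to $Y_{(2)}$ to a morphism $\psi$ from a neighborhood $C_1$ of $\by$ in $C$ to $\A^1_R$. Since $\psi|_{Y_{(2)}}$ is unramified at $\by$, we may assume that $\psi$ is \'etale. Choose an affine neighborhood $V\subset\A^1_R$ of $\iota(\by)$ over which $\widetilde Y\to\P^1_R$ is a closed embedding, and whose preimage in $\widetilde Y$ lies in $Y_{(2)}\cap C_1$. Replace $C$ by $\psi^{-1}(V)$. Then $\psi$ maps $Y_C$ isomorphically onto a closed subscheme $Y'\subset V$. As $\psi$ is \'etale, $Y_C$ is open and closed in $\psi^{-1}(Y')$. Remove its complement in $\psi^{-1}(Y')$ from $C$, and put $Z'=\psi(Z_C)$.
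\end{proof}

\subsection{The generic points of the closed fibers}
Fix a non-zero $c\in\cO$. Call a non-zero $h\in R$ \emph{good} if every vertical prime containing $\lc(h)$ contains $c$. In this case $\lc(h)$ is a horizontal element times a divisor of some $c^N$. By Lemma~\ref{lm:normal}, after a $c$-substitution a good element becomes a unit of $R[1/c\tau]$ times an element with horizontal reduction.

\begin{lemma}\label{lm:horizontal}
Let $\bG$ be a reductive $R$-group scheme and $\cE$ a generically trivial $\bG$-torsor over $R[1/c\tau]$. After a $c$-substitution, $\cE$ is trivial over $R[1/c\tau h]$ for some $h\in R$ with $\bar h$ horizontal.
\end{lemma}
\begin{proof}
It suffices to find a good $h$. Fix a trivialization of $\cE$ over $R[1/c\tau h_0]$, where $h_0\ne0$. If every vertical prime contains $c$, then $h_0$ is good. Otherwise, let $A_0$ be the semilocalization of $A$ at the vertical primes not containing $c$.

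Choose a closed embedding $\bG\subset\GL_m$ \cite[Cor.~3.2]{Thomason}; the quotient $\GL_m/\bG$ is affine~\cite[Sect.~9]{Alper}. The trivialization identifies the vector bundle $\cV$ associated with $\cE$ with a submodule of $K(R)^m$. By Lemma~\ref{lm:basis} there are non-zero $b,h_1\in R$ with $\lc(h_1)\in A_0^\times$, and vectors $v_1,\dots,v_m\in R^m$ with independent leading coefficients, such that the $b^{-1}v_j$ form a basis of $\cV$ over $R[1/c\tau h_1]$. Apply Lemma~\ref{lm:normal} with $g=1$ to $h_0$, $h_1$, $b$, and the $v_j$, and drop the monomial factors. Now $\bar h_1\in A_0^\times$, and $\delta=h_0b\det(v_1,\dots,v_m)$ satisfies $\bar\delta\ne0$.

Let $B$ be the localization of $R$ at all $h$ with $\bar h\in A_0^\times$. It is $\cO$-regular, and $c,h_1\in B^\times$. Glue $\cE$ over $B[1/\tau]$ with the trivial torsor over $B[1/\delta]$. We get a torsor over the complement $U$ of $\{\delta=\tau=0\}$. This closed set has codimension at least two, because no $t_i$ divides $\delta$. The associated vector bundle is the restriction to $U$ of the free $B$-module with basis $b^{-1}v_j$. So the torsor is given by a section of $\GL_m/\bG$ over $U$, and this section extends to $\Spec B$ by normality. By (GS) the extended torsor is trivial. Hence $\cE$ is trivial over $R[1/c\tau h]$ for some $h$ with $\bar h\in A_0^\times$, and this $h$ is good.
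\end{proof}

\subsection{The case of a vertical divisor}\label{sect:vertical}
\begin{proposition}\label{pr:vertical}
Let $n\ge0$, let $c\in\cO$ be non-zero, and let $\bG$ be a reductive $R$-group scheme that is totally isotropic over $R[1/c\tau]$. Every generically trivial $\bG$-torsor $\cE$ over $R[1/c\tau]$ becomes trivial after a $c$-substitution.
\end{proposition}
\begin{proof}
The hypotheses are preserved by $c$-substitutions. Put $U=\Spec R[1/c\tau]$. For a scheme over $R$, a superscript $\circ$ denotes the base change to $U$. We first show that, after a substitution, there are:

(a) an element $h\in R$ with $\bar h$ horizontal, and a closed subset $Z\subset\{h=0\}$, such that $\cO$ is a field or $Z\cap\Spec A$ has codimension at least two;

(b) a $\bG$-torsor $\cF$ over $\P^1\times(U-Z)$, trivial over $\P^1\times U_h$, such that $\cF|_0\simeq\cE|_{U-Z}$ and $\cF|_1$ is trivial.

Here $U_h=U-\{h=0\}$. By Lemma~\ref{lm:horizontal} we may assume that $\cE$ is trivial over $U_h$ with $\bar h$ horizontal. Whenever $\bar h$ is invertible, so is $h$, and the proposition is proved; we exclude this case below. If $\cO$ is a field, take $Z=\{h=0\}$ and the trivial $\cF$, and go to Step~3.

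\emph{Step 1. A family away from codimension two.} Spread $\bG$, $h$, $\cE$, and the trivialization out to a model, and apply Proposition~\ref{pr:curve} with $Z=\emptyset$. By (iii) and (iv), $\phi^*\cE$ is a $\bG$-torsor over $C^\circ$, trivialized away from $\psi^{-1}(Y')$. By~(ii) it descends to a torsor over $V^\circ$, trivialized away from $Y'$, whose restriction to $0$ is $\cE$.

Let $\overline Y$ be the closure of $Y'$ in $\P^1_R$. Gluing with the trivial torsor, we extend our torsor to the complement of $\overline Y-Y'$ in $\P^1_U$; it is trivial along the section $1$. The set $\overline Y-Y'$ has codimension at least two, so by (Pur) the torsor extends away from a closed set of codimension at least three. The image of that set in $U$ has codimension at least two. We obtain a torsor $\cF_1$ over $\P^1\times U_1$, where $U-U_1$ has codimension at least two, $\cF_1|_0\simeq\cE|_{U_1}$, and $\cF_1|_1$ is trivial.

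\emph{Step 2. Improving the family.} By Lemma~\ref{lm:height} and prime avoidance, some $h'\in R$ with $\lc(h')$ horizontal vanishes on $U-U_1$. By (P1), $\cF_1$ is trivial over $\A^1\times U_{h'}$. Glue $\cF_1|_{\A^1\times U_1}$ with the trivial torsor over $\P^1\times U_{h'}$, and apply (Pur) again. We get a torsor $\cF$ over $\P^1\times U_2$, where $U_{h'}\subset U_2\subset U_1$ and $U-U_2$ has codimension at least two. It agrees with $\cF_1$ along $0$ and $1$, and it is trivial over $\P^1\times U_{h'}$.

By Lemma~\ref{lm:height} there are $h_1,\dots,h_l\in R$ vanishing on $U-U_2$ whose leading coefficients generate an ideal of height at least two. Apply Lemma~\ref{lm:normal} with $g=1$. It turns $h'$ and the $h_j$ into monomial multiples of elements $h$ and $h_j'$ with $\bar h=\lc(h')$ and $\bar h_j'=\lc(h_j)$. Then $h$, the set $Z=\{h=h'_1=\dots=h'_l=0\}$, and the pullback of $\cF$ satisfy (a) and (b).

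\emph{Step 3. Conclusion.} Choose a trivialization of $\cF|_1$. Multiplying the trivialization of $\cF$ over $\P^1\times U_h$ by an element of $\bG(U_h)$, we make the two agree along $1$. Restriction to $0$ gives a trivialization of $\cE$ over $U_h$. Spread all these data out to a model and apply Proposition~\ref{pr:curve}.

The pullbacks of $\cE$ and $\cF$ by $\phi$ are compatibly trivialized away from $\psi^{-1}(Y')$. By~(ii) they descend to torsors $\cE'$ over $V^\circ$ and $\cF'$ over $\P^1\times(V-Z')^\circ$. The restriction of $\cE'$ to the zero section of $V^\circ$ is $\cE$, the torsor $\cF'|_0$ is the restriction of $\cE'$, and $\cF'|_1$ is trivial. By (P1), $\cE'$ is trivial over every affine open subscheme of $(V-Z')^\circ$.

There is a monic polynomial $w\in R[T]$ with $Z'\subset\{w=0\}\subset V$. Indeed, take a monic polynomial, say of degree $N$, that reduces on each closed fiber to a positive power of the equation of $Z'$. By Nakayama's Lemma, $1,T,\dots,T^{N-1}$ generate the coordinate ring of $Z'$. So we can make the polynomial vanish on $Z'$ by changing its lower coefficients by elements of the Jacobson radical. The closed points of its zero set then lie in $Z'$, so its zero set lies in $V$.

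Thus $\cE'$ is trivial over $V^\circ-\{w=0\}$. Gluing with the trivial torsor, we extend it to a torsor over $\P^1_U$ that is trivial along $\infty$. By (P1) its restriction $\cE$ to $0$ is trivial.
\end{proof}

\subsection{Deletion and restriction}\label{sect:deletion}
\begin{proposition}\label{pr:loops}
Let $n\ge1$, let $g\in A$ be admissible, and let $\bG$ be a reductive $R$-group scheme whose reduction modulo $(t)$ is totally isotropic over $K(A)$. Every generically trivial $\bG$-torsor over $R[1/g\tau]$ becomes trivial after a $g$-substitution.
\end{proposition}

The inductive step is the following lemma, in which $n=0$ is allowed.

\begin{lemma}\label{lm:delete}
Let $r\in A$ be a prime element such that $A_1=A/rA$ is essentially smooth, and let $g\in A$ have admissible image $g_1\in A_1$. Assume that Proposition~\ref{pr:loops} holds for $A_1$, $g_1$, and $n+1$ variables. Let $\bG$ be a reductive $R$-group scheme whose reduction modulo $(t,r)$ is totally isotropic over $K(A_1)$. Then, after a $g$-substitution, every generically trivial $\bG$-torsor $\cE$ over $R[1/rg\tau]$ extends to $R[1/g\tau]$.
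\end{lemma}
\begin{proof}
Put $R_1=A_1\{t_1,\dots,t_n,u\}$. Lifts of \'etale coordinates on $A_1$, together with $r$, are \'etale coordinates on $A$ along $\{r=0\}$. Hence there is a homomorphism $A\to A_1\{u\}$ that lifts the projection $A\to A_1$ and takes $r$ to $u$. Extend it to $R\to R_1$ by $t_i\mapsto t_i$. This map is injective, since it induces an isomorphism of the completions along $r$ and $u$. Let $\theta\colon R\to R_1$ be its composition with the substitution $u\mapsto g_1u$. Then
\[
\theta(r)=g_1u,\qquad\theta(g)\in g_1(1+uR_1).
\]
So $\theta^*\cE$ is a generically trivial $\theta^*\bG$-torsor over $R_1[1/g_1\tau u]$. By assumption it becomes trivial after a $g_1$-substitution $\sigma_1$. We may assume that
\[
\sigma_1(t_i)=g_1^{\alpha_i}t_i\prod_{j<i}t_j^{\beta_{ij}},\qquad\sigma_1(u)=\mu u,
\]
where $\mu$ is a monomial in $g_1,t_1,\dots,t_n$. Let $\sigma$ be the $g$-substitution of $R$ with $\sigma(t_i)=g^{\alpha_i}t_i\prod_{j<i}t_j^{\beta_{ij}}$.

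Write $\sigma_1\theta(g)=g_1\varepsilon$ with $\varepsilon\in1+uR_1$, and define $\varepsilon_i\in1+uR_1$ recursively by $\varepsilon_i=\varepsilon^{-\alpha_i}\prod_{j<i}\varepsilon_j^{-\beta_{ij}}$. Let $\theta'\colon R\to R_1$ be the homomorphism that equals $\sigma_1\theta$ on $A$ and takes $t_i$ to $\varepsilon_it_i$. Then $\theta'\sigma=\sigma_1\theta$, because these maps agree on $A[t_1,\dots,t_n]$. Modulo $u$, the map $\theta'$ is the projection $R\to A_1\{t_1,\dots,t_n\}$.

Thus $\theta'$ induces a homomorphism $R[1/g\tau]\to R_1[1/g_1\tau]$. It takes $r$ to $g_1\mu u$, a unit multiple of $u$, and it is an isomorphism modulo $r$. The pullback of $\sigma^*\cE$ by $\theta'$ is $\sigma_1^*\theta^*\cE$, which is trivial. By (Pat), $\sigma^*\cE$ extends to $R[1/g\tau]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:loops}]
We induct on $\dim A$, for all $n$ at once, and then on the number of distinct prime factors of $g$. In case~(a) of Definition~\ref{def:adm}, the statement follows from Propositions~\ref{pr:isotropy} and~\ref{pr:vertical}.

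In case~(b) we may replace $g$ by $rg'$, where $A/rA$ is essentially smooth and $g'$ is admissible in both $A$ and $A/rA$. By properness, a strictly proper parabolic subgroup over $K(A)$ specializes to one over $K(A/rA)$. Since $\dim A/rA<\dim A$, Lemma~\ref{lm:delete} applies. So, after a substitution, the torsor extends to $R[1/g'\tau]$. The extension is generically trivial and $g'$ has fewer prime factors, so it becomes trivial after a further substitution.
\end{proof}

\subsection{End of the proof}\label{sect:end}
Now let $R$, $f$, $\bG$ be as in Theorem~\ref{th:main}, and let $\cE$ be a generically trivial $\bG$-torsor over $R_f$. Localizing $\cO$, we may assume that it is semilocal. The zero set of $f$ is that of $cr_1\cdots r_l$, where $c\in\cO$ is square-free and the $r_i$ are the primes of $R$ removed successively in Definition~\ref{def:adm}.

\emph{Reduction to the essentially smooth case.} By Popescu's Theorem \cite[Tag~07GC]{SP}, $R$ is a filtered colimit of smooth $\cO$-algebras. Localize each of them at the elements that become invertible in $R$. We get $R=\varinjlim R_\alpha$, where each $R_\alpha$ is essentially smooth and its maximal ideals are contractions of maximal ideals of $R$.

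Let $r\in R_\alpha$ map to a prime element of $R$ with $R/rR$ being $\cO$-regular. Then the conormal sequence of $R\to R/rR$ is short exact and $\Omega_{(R/rR)/\cO}$ is flat. So $dr$ is non-zero in the fiber of $\Omega_{R/\cO}$ at each closed point of $\{r=0\}$. The same then holds for $R_\alpha$, so $R_\alpha/rR_\alpha$ is a localization of a smooth $\cO$-algebra. It is connected, as its closed points lie in the image of $\Spec R/rR$. Therefore $R/rR=\varinjlim R_\alpha/rR_\alpha$ is a presentation of the same kind. Equality of zero sets is expressed by finitely many equations. By induction, $f$ comes from an admissible element of $R_\alpha$ for large $\alpha$.

The group scheme, the torsor, and its trivialization over a non-empty principal open subscheme also descend. So do the parabolic subgroups over $R/cR$ and over non-empty principal open subschemes of the $\Spec R/r_iR$. Hence we may assume that $R$ is essentially smooth.

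\emph{Removing the components.} Apply Lemma~\ref{lm:delete} with $A=R$ and $n=0$, using Proposition~\ref{pr:loops} and assumption~(i). For $n=0$ the only substitution is the identity, so $\cE$ itself extends across $r_1,\dots,r_l$ in turn. We get a generically trivial torsor over $R_c$.

Suppose that $c$ is not invertible in $R$. The components of $\{c=0\}$ are disjoint, so by~(ii) there is a strictly proper parabolic subgroup over $R/cR$. It lifts to the Henselization of $R$ along $c$. Hence it lifts to a semilocal localization $R'$ of an \'etale $R$-algebra with $R'/cR'=R/cR$. By Proposition~\ref{pr:vertical} with $n=0$, applied to each connected component of $\Spec R'$, our torsor is trivial over $R'_c$. By (Pat) it extends to $R$.

In all cases $\cE$ extends to a generically trivial torsor over $R$, which is trivial by (GS).\qed

\section{Proof of Theorem~\ref{th:converse}}
\subsection{Reduction to a simple group scheme}
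The simply connected cover of $\bG^\ad$ is a product of Weil restrictions of group schemes $\bG_i$ with simple geometric fibers, defined over connected finite \'etale $R$-algebras $R_i$ \cite[Exp.~XXIV, Prop.~5.10]{SGA3}. By assumption, some $\bG_i$ is anisotropic at the generic point of a divisor of $\Spec R_i$ lying over $D$. This divisor contains a point over the given point of codimension three. A generically trivial $\bG_i$-torsor over $(R_i)_f$ induces a generically trivial $\bG$-torsor over $R_f$. If the latter is trivial, then so is the associated $\bG_i^\ad$-torsor. Theorem~\ref{th:converse} therefore follows from the next proposition.

\begin{proposition}
Let $R$ be a regular semilocal integral domain, and let $\bG$ be a simply connected semisimple $R$-group scheme with simple geometric fibers. Let $t\in R$ be a prime element such that $\bG$ is anisotropic over $K(R/tR)$. Let $\fp\ni t$ be a prime of height three such that $R_\fp/tR_\fp$ is regular. Then there is a generically trivial $\bG$-torsor over $R_t$ whose associated $\bG^\ad$-torsor is non-trivial over $R_\fp[1/t]$.
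\end{proposition}

\subsection{Construction of the torsor}
Choose $x,y\in R$ such that $t,x,y$ is a regular system of parameters of $R_\fp$. The group scheme $\bG$ splits over a finite \'etale cover $R'$ of $R$ \cite[Exp.~XXIV, Sect.~4.1]{SGA3}. We may assume that $R'=R[a]/(P(a))$ for a monic polynomial $P$ of degree $n$. Indeed, adjoin to $R'$ a root of a separable monic polynomial of large degree that is irreducible over each finite residue field at a closed point. Then the closed fibers become monogenic, and a generator lifts by Nakayama's Lemma.

Put $g=t^nP(x/t)\in R$ and $z=x-at\in R'$. Then $g=zg_1$ with $g_1\in R'$, and
\begin{equation}\label{eq:g1}
g\equiv x^n\pmod t,\qquad g_1\equiv P'(a)\,t^{n-1}\pmod z,
\end{equation}
where $P'(a)$ is a unit. Put $B=R'[1/tg_1]$. The \'etale homomorphism $R_t\to B$ is an isomorphism modulo $g$, because
\[
B/gB=R'_t/zR'_t=R_t/gR_t.
\]
So torsors over $R_t$ can be obtained by gluing torsors over $R_{tg}$ and $B$.

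Let $e$ be the parameterization of a root subgroup of $\bG_{R'}$, for a root $\alpha$. Let $N$ be the degree in $s$ of the matrix $\Ad e(s)$ in a Chevalley basis of the Lie algebra. The coefficient of $X_\alpha$ in $\Ad e(s)X_{-\alpha}$ is $\pm s^2$; in particular $N\ge2$. Fix $M>2N(n-1)$, and glue the trivial torsors over $R_{tg}$ and $B$ by means of
\[
u=e\Bigl(\frac{y}{t^Mz}\Bigr)\in\bG(B_z).
\]
The result is a generically trivial $\bG$-torsor over $R_t$.

\subsection{The torsor is non-trivial}
Suppose that the associated $\bG^\ad$-torsor is trivial over $R_\fp[1/t]$. Then the image of $u$ in $\bG^\ad$ factors as
\[
u=\gamma\beta,\qquad\gamma\in\bG^\ad(R_\fp[1/tg]),\quad\beta\in\bG^\ad(B\otimes_RR_\fp).
\]
We regard these elements as matrices acting on the Lie algebra of $\bG$.

Let $\widehat R$ be the completion of the discrete valuation ring $R_{(t)}$. The group $\bG^\ad$ is anisotropic over $K(\widehat R)$, since a proper parabolic subgroup would specialize to the residue field. Hence $\bG^\ad(K(\widehat R))=\bG^\ad(\widehat R)$ by Bruhat--Tits theory~\cite[Sect.~3]{Guo}. So $\gamma$ has no pole along $t$, that is, $\gamma\in\bG^\ad(R_\fp[1/g])$.

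On the other hand, $z^Nu^{\pm1}$ has entries in $B$. Therefore the matrices
\[
\Gamma_\pm=g^N\gamma^{\pm1}
\]
have entries in $B\otimes_RR_\fp$, and hence in $R_\fp[1/t]$. By~\eqref{eq:g1}, $t$ and $g$ are coprime in $R_\fp$. So the entries of $\Gamma_\pm$ lie in $R_\fp$.

Let $O$ be a local ring of $R'$ over $\fp$. It has the regular system of parameters $t,z,y$. We have $\Gamma_-=g_1^N\beta\cdot z^Nu^{-1}$, and $z^Nu^{-1}$ is congruent to the scalar $z^N$ modulo $y$. So the entries of $\Gamma_-$ lie in $(z^N,y)O[1/tg_1]$. The ideal $(z^N,y)O$ is primary, and by~\eqref{eq:g1} its radical does not contain $tg_1$. Consequently
\begin{equation}\label{eq:small}
\Gamma_-\equiv0\pmod{(z^N,y)O}.
\end{equation}

Now pass to the regular local ring $\Sigma=O/(y-t^M)$, which has the parameters $t,z$. Over it $u=e(1/z)$. The matrix
\[
\Delta=g_1^N\beta^{-1}=z^{-N}u^{-1}\Gamma_+
\]
has entries in $\Sigma[1/tg_1]\cap\Sigma[1/z]=\Sigma$. By~\eqref{eq:small}, the entries of
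\[
\Delta\Gamma_-=g_1^{2N}z^Nu^{-1}
\]
lie in $(z^N,t^M)\Sigma$. One of these entries is $\pm g_1^{2N}z^{N-2}$. Since $t^M,z$ is a regular sequence, we get $g_1^{2N}\in(z^2,t^M)\Sigma$. Reducing modulo $z$ and using~\eqref{eq:g1}, we find that $t^M$ divides $t^{2N(n-1)}$ in the discrete valuation ring $\Sigma/z\Sigma$. This contradicts the choice of $M$. The proposition and Theorem~\ref{th:converse} are proved.\qed

\end{document}
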